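\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1}.$-$\textit{#2}\medskip}
\newcommand{\pf}{\noindent\textit{Proof}.$-$}

\begin{document}
\begin{center}
\large{\textbf{Goursat Structures on\\ Rationally Connected Varieties}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.8cm}

\noindent\textbf{Introduction}
\medskip

A \textit{Goursat structure} of length $k\ge1$ on a smooth complex variety $X$ of dimension $k+2$ is a rank two subbundle $D\subset T_X$ whose derived sheaves
$$D_k=D,\qquad D_{j-1}=D_j+[D_j,D_j]$$
form a flag of subbundles $D_k\subset\dots\subset D_0=T_X$, with $D_j$ of corank $j$. For $k=1$ this is a contact structure, and for $k=2$ an \textit{Engel structure}.

Let $D_Y$ be a Goursat structure on $Y$, or the tangent bundle of a surface $Y$, and let $p:\PP(D_Y)\to Y$ be the bundle of lines in $D_Y$. The inverse image of the tautological line under $dp$ is a Goursat structure on $\PP(D_Y)$, called the \textit{Cartan prolongation} of $Y$. Iterating from a surface gives its Semple tower ([13]). Every germ of Goursat structure occurs in such a tower, and in large dimension these germs have continuous moduli ([11]). One can also start from $\PP^3$ with its standard contact structure.

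The global problem is to decide which projective manifolds carry a Goursat structure. In dimension 3 it was solved by Y-G.~Ye ([15]). In dimension 4, F.~Presas and L.~Sol\'a Conde obtained a classification under additional positivity or splitting assumptions ([12]). We know of no earlier classification in dimension at least 5. The difficulty is to show that a certain regular foliation by curves, attached to $D$, has rational leaves. On a rationally connected manifold this is predicted by a conjecture of F.~Touzet, which is known for weak Fano manifolds ([6]) but not in general. We solve the problem for rationally connected manifolds in every dimension.

\stmt{Theorem}{Let $X$ be a rationally connected projective manifold with a Goursat structure $D$. Then $(X,D)$ is obtained by a finite number of Cartan prolongations from a rational surface, or from $\PP^3$ with its standard contact structure.}

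In dimension at least 5 we prove more: a projective manifold with a Goursat structure is a Cartan prolongation as soon as one of its Chern numbers is nonzero (Theorem 1). An example at the end shows, in each of these dimensions, that the hypothesis cannot be dropped. We do not classify the manifolds whose Chern numbers all vanish, nor the Engel fourfolds which are not rationally connected.

\bigskip
\noindent\textbf{1. Background}
\medskip

Manifolds are connected and defined over $\mathbb{C}$. We first recall the local theory, which goes back to E.~Cartan (see [11]). Put $Q_j=D_{j-1}/D_j$. The bracket gives a surjection $\wedge^2D_j\to Q_j$. This alternating form has rank two everywhere: this is clear for $j=k$, and for $j<k$ the hyperplane $D_{j+1}$ is isotropic. Its kernel $C_j$ is therefore a subbundle of corank two in $D_j$. It is integrable, $C_k=0$, and $C_{j+1}\subset C_j\subset D_{j+1}$ for $j<k$. Set
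$$V_j=D_j/C_j\quad(1\le j\le k),\qquad W_j=C_{j-1}/C_j,\quad S_j=D_j/C_{j-1}\quad(2\le j\le k).$$
Then $Q_j\cong\det V_j$, and for $j\ge2$ there are exact sequences
$$0\to W_j\to V_j\to S_j\to0,\qquad 0\to S_j\to V_{j-1}\to Q_j\to0.$$
Writing $w_j,s_j,q_j$ for the first Chern classes of the line bundles $W_j,S_j,Q_j$, we get
\begin{equation}
w_j=q_j-s_j=c_1(V_{j-1})-2s_j,\qquad w_j^2=c_1(V_{j-1})^2-4c_2(V_{j-1}).
\end{equation}

Suppose $k\ge2$. The line bundle $W=W_k=C_{k-1}$ is the \textit{characteristic foliation}. Its local flows preserve $D_j$ and $C_j$ for $j\le k-1$. If $p:U\to U'$ is a local leaf space of $W$, then $D_{k-1}$ descends to a Goursat structure $D'$ of length $k-1$ on $U'$. The bundles $V_j,W_j,S_j$ with $j\le k-1$ are the pull-backs of those of $U'$. The map
\begin{equation}
U\longrightarrow\PP(D'),\qquad x\longmapsto dp(D_x),
\end{equation}
is \'etale, because its derivative along $W$ is the isomorphism $W\cong\mathrm{Hom}(S_k,Q_k)$ given by the bracket. It identifies $D$ with the prolongation of $D'$.

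\medskip
Now let $X$ be a projective manifold. We shall use the following results.
\begin{enumerate}
\item[(A)] (\textit{Bott vanishing}, [1].) Let $W\subset T_X$ be a line subbundle. Call a vector bundle \textit{basic} if it admits transition functions which are constant along $W$. Every homogeneous polynomial of degree $\dim X$ in the Chern classes of basic bundles is zero. Indeed their Atiyah classes have coefficients in $(T_X/W)^*$, whose rank is $\dim X-1$.

\item[(B)] ([2], Main Theorem.) Let $\mathcal{F}\subset T_X$ be a saturated subsheaf of rank one which is a subbundle along an irreducible curve $C$, with $\mathcal{F}\cdot C>0$. Let $M$ be a nef divisor with $M\cdot C=0$. Then some rational curve $R$ tangent to $\mathcal{F}$ meets $C$ and satisfies $M\cdot R=0$.

\item[(C)] ([7], Corollary 2.11.) A regular foliation with one leaf isomorphic to $\PP^1$ is the relative tangent bundle of a smooth $\PP^1$-fibration.

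\item[(D)] ([4].) If $\theta\in H^0(X,\Omega^1_X\otimes L)$ and $L^{-1}$ is pseudoeffective, then $\theta\wedge d\theta=0$. In particular, for a Goursat structure, $-q_1=-c_1(V_1)$ is never nef.

\item[(E)] (\textit{Mori theory}, [9].) The cone $\overline{NE}(X)$ is generated by its $K_X$-nonnegative part and its $K_X$-negative extremal rays. Each of these rays contains rational curves and has a contraction $\pi:X\to Y$. A divisor of degree zero on the ray comes from $Y$. If $\pi$ is birational and contracts a divisor, its exceptional locus is a prime divisor which is negative on the ray, and $Y$ is $\mathbb{Q}$-factorial and terminal. The \textit{length} $\lambda$ of the ray is the least anticanonical degree of a rational curve in it. If $F$ is a component of a nontrivial fibre of $\pi$ and $G$ is the union of the contracted curves, then ([14])
$$\dim F+\dim G\ge\dim X+\lambda-1.$$

\item[(F)] (\textit{Siu's criterion}, [10], Theorem 2.2.15.) If $P$ and $P'$ are nef, $d=\dim X$ and $P^d>d\,P^{d-1}P'$, then $P-P'$ is big.

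\item[(G)] ([15]; see also [8], [4], [3].) A projective contact threefold is $\PP^3$ with its standard structure, or the Cartan prolongation of a surface.
\end{enumerate}

\bigskip
\noindent\textbf{2. Proof of the theorem}
\medskip

Throughout, $X$ is a projective manifold with a Goursat structure of length $k$. For $k=2$, a version of the first lemma is in [12].

\stmt{Lemma 1}{If $k\ge2$ and $-w_k$ is not nef, then $X$ is the Cartan prolongation of a projective manifold with a Goursat structure of length $k-1$.}

\pf By (B) with $M=0$, some rational curve is tangent to $W$. Since $W$ is regular, this curve is a leaf isomorphic to $\PP^1$. By (C), $W$ is the relative tangent bundle of a smooth $\PP^1$-fibration $X\to Y$. The manifold $Y$ is a component of the Hilbert scheme of $X$, so it is projective. The bundle $D_{k-1}$ descends to a Goursat structure $D_Y$, and (2) gives an \'etale morphism $X\to\PP(D_Y)$ over $Y$. This morphism has degree one because $\PP^1$ is simply connected.\qed

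\medskip
For an Engel structure we use the notation
$$\kappa=-w_2,\qquad L=q_1=c_1(V_1),\qquad a=-\kappa^3L,\qquad b=-\kappa L^3.$$
The numbers $a$ and $b$ are integers. The bundle $T_X$ has a filtration with quotients $W_2,S_2,Q_2,Q_1$, and (1) gives
\begin{equation}
s_2=\tfrac12(L+\kappa),\qquad q_2=\tfrac12(L-\kappa),\qquad K_X=\kappa-2L.
\end{equation}

\stmt{Lemma 2}{For an Engel structure, $\kappa^4=\kappa^2L^2=L^4=0$ and $96\,\chi(\OO_X)=5b-a$.}

\pf The bundle $V_1$ is basic for $W$. By (1), $L$ and $\kappa^2$ are polynomials in its Chern classes, so (A) gives the first assertion. The bundle $N=T_X/W$ is an extension of $Q_1$ by $V_1$. Its Chern classes are thus polynomials in $L$ and $\kappa^2$, with $c_1(N)=2L$ and $c_2(N)=(5L^2-\kappa^2)/4$. The only term of odd degree in the Todd class of $W$ is $-\kappa/2$. Riemann--Roch therefore gives
$$\chi(\OO_X)=-\frac{\kappa}{2}\cdot\frac{c_1(N)c_2(N)}{24}=\frac{5b-a}{96}.$$
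\qed

\medskip
The next proof controls extremal contractions through their length, as is done for contact structures in [15], [5] and [8].

\stmt{Proposition 1}{An Engel structure on a rationally connected projective fourfold is the Cartan prolongation of a contact structure.}

\pf By Lemma 1 it suffices to show that $\kappa$ is not nef. Assume that it is; we shall prove that $K_X$ is big. Since $\chi(\OO_X)=1$, we have
\begin{equation}
5b=a+96.
\end{equation}
Put $\eta=-q_2$, so that $K_X+\kappa=4\eta$. Consider a $K_X$-negative extremal ray, with contraction $\pi:X\to Y$ and length $\lambda$. Let $\ell$ be a rational curve in the ray with $-K_X\cdot\ell=\lambda$, and put $n=\eta\cdot\ell\in\mathbb{Z}$. By (3),
\begin{equation}
\kappa\cdot\ell=4n+\lambda,\qquad s_2\cdot\ell=3n+\lambda,\qquad L\cdot\ell=2n+\lambda.
\end{equation}
The variety $Y$ is not a point. Otherwise $X$ would have Picard number one, and $\kappa^4=L^4=0$ would give $a=b=0$, contrary to (4). Hence $\lambda\le4$ by (E), and $n\ge-1$ because $\kappa$ is nef. We exclude the values $-1$ and $0$.

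\medskip\noindent
\textit{Case 1: $n=-1$.} Then $\lambda=4$ and $\kappa\cdot\ell=0$. By (E), $Y$ is a curve and $\kappa$ comes from $Y$. So $a=0$ and $5b=96$, which is absurd.

\medskip
Thus $n\ge0$ for every ray. The class $4\eta=K_X+\kappa$ is also nonnegative on the $K_X$-nonnegative part of the cone, so $\eta$ is nef. It follows that $a=2\kappa^3\eta\ge0$, and then $b>0$ by (4). Finally $\eta^4=(a+b)/4>0$, so $\eta$ is big.

\medskip\noindent
\textit{Case 2: $n=0$.} The big class $\eta$ comes from $Y$, so $\pi$ is birational. If $\lambda=1$, the line bundles $W_2,S_2,Q_2,Q_1$ have degrees $-1,1,0,1$ on $\ell$. The differential $\OO_{\PP^1}(2)\to f^*T_X$ of the normalization $f$ of $\ell$ would then be zero. Hence $\lambda\ge2$. By (E), $\pi$ contracts a prime divisor $G$, and its nontrivial fibres have dimension at least 2. So $B=\pi(G)$ has codimension at least 3 in $Y$.

Let $U\subset Y$ be an affine open set meeting $B$. We claim that
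\begin{equation}
0\longrightarrow W_2\longrightarrow D\longrightarrow S_2\longrightarrow0
\end{equation}
splits over $\pi^{-1}(U)$. Put $A=W_2\otimes S_2^{-1}$; then $A\cdot\ell=-2\lambda<0$.

The restriction of $A$ to $\pi^{-1}(U)\setminus G\cong U\setminus B$ extends to a reflexive sheaf of rank one on $U$. This sheaf is Cohen--Macaulay, since $U$ is $\mathbb{Q}$-factorial and terminal ([9], Corollary 5.25). Its second local cohomology group along $B$ is therefore zero, and so $H^1(U\setminus B,A)=0$.

On the other hand, for every $i\ge1$ the line bundle $A(iG)$ is negative on the contracted curves, and these cover $G\cap\pi^{-1}(U)$. Its restriction to $G\cap\pi^{-1}(U)$ has thus no nonzero section. Filtering by the order of the pole along $G$, we see that
$$H^1(\pi^{-1}(U),A)\longrightarrow H^1(\pi^{-1}(U)\setminus G,A)$$
is injective. This proves the claim.

A splitting of (6) embeds $S_2$ as a subbundle of $T_X$ over $\pi^{-1}(U)$. Extend it to a saturated subsheaf $\mathcal{F}\subset T_X$. Let $C$ be an irreducible curve in a fibre over a point of $U\cap B$. By (5), $\mathcal{F}\cdot C>0$. Apply (B), taking for $M$ the pull-back of an ample divisor on $Y$. We obtain a rational curve $R$ tangent to $\mathcal{F}$ and contained in the same fibre. There $\mathcal{F}$ is regular, so $R$ is a leaf isomorphic to $\PP^1$. Its normal bundle is flat, hence trivial, and its deformations cover a dense subset of $X$. This contradicts $G\cdot R<0$.

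\medskip
We now know that $n\ge1$ and $\lambda\le4$ for every ray. The class $P=2K_X+\kappa=3\kappa-4L$ satisfies $P\cdot\ell=4n-\lambda\ge0$, so it is nef by (E). Lemma 2 gives
$$P^4=432a+768b,\qquad P^3\kappa=108a+64b.$$
Hence $P^4-4P^3\kappa=512b>0$. By (F), $2K_X=P-\kappa$ is big, which is impossible on a rationally connected manifold.\qed

\stmt{Theorem 1}{Let $X$ be a projective manifold of dimension at least 5 with a Goursat structure. If some Chern number of $X$ is nonzero, then $X$ is an iterated Cartan prolongation of a projective fourfold with an Engel structure.}

\pf For a structure of any length $k\ge1$, let $R(X)\subset H^{\mathrm{even}}(X,\mathbb{Q})$ be the subalgebra generated by the Chern classes of the $V_j$, $W_j$ and $S_j$, graded by complex codimension. Call $X$ \textit{essential} if $R^{k+2}(X)\ne0$. We make three observations.

First, $T_X$ has a filtration with quotients $W_k,\dots,W_2,V_1,\det V_1$. So $X$ is essential if it has a nonzero Chern number. Second, an Engel fourfold is essential if and only if $(a,b)\neq(0,0)$, by (3) and Lemma 2. Third, if $k\ge2$ and $X=\PP(D_Y)$ is a prolongation, then $R(X)=R(Y)\oplus s_kR(Y)$. In that case $X$ is essential if and only if $Y$ is.

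We prove the following assertions together, by induction on $k$.
\begin{enumerate}
\item[$(\mathrm{I}_k)$] For $k\ge3$, an essential $X$ of length $k$ is a prolongation.
\item[$(\mathrm{II}_k)$] For $k\ge2$, the class $w_k-s_k$ is not nef on an essential $X$ of length $k$.
\end{enumerate}
The theorem follows by applying $(\mathrm{I}_k)$ repeatedly.

\medskip
\textit{Proof of $(\mathrm{I}_k)$, assuming $(\mathrm{II}_{k-1})$.} Suppose that $X$ is not a prolongation. Then $-w_k$ is nef by Lemma 1. Let $E$ be the zero scheme of the composite map
$$S_k\longrightarrow V_{k-1}\longrightarrow S_{k-1}.$$
Locally $E$ is the inverse image, under the \'etale map (2), of the section of $\PP(D')$ given by the characteristic foliation of $U'$. So $E$ is a smooth divisor transverse to $W$, possibly empty or disconnected, and $[E]=s_{k-1}-s_k$.

By transversality, $E$ is locally isomorphic to the leaf space $U'$. Each component of $E$ is therefore a projective manifold with a Goursat structure $D_{k-1}\cap T_E$ of length $k-1$. Its bundles $V_j,W_j,S_j$ are the restrictions of those of $X$, for $j\le k-1$. Along $E$ we have $S_k=W_{k-1}$ and $Q_k=S_{k-1}$, whence
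$$w_k|_E=[E]|_E=(s_{k-1}-w_{k-1})|_E.$$
Thus $w_{k-1}-s_{k-1}$ is nef on $E$. By $(\mathrm{II}_{k-1})$, no component of $E$ is essential.

Let $R_0\subset R(X)$ be the subalgebra generated by the Chern classes of the bundles of index $j\le k-1$. By (1), $R(X)$ is generated by $R_0$ and $[E]$. Since $[E]^2=[E](s_{k-1}-w_{k-1})$, we get
$$R^{k+2}(X)=R_0^{k+2}+[E]\cdot R_0^{k+1}.$$
The first summand is zero by (A), as the bundles in question are basic for $W$. The second is zero because no component of $E$ is essential. So $X$ is not essential.

\medskip
\textit{Proof of $(\mathrm{II}_k)$, assuming $(\mathrm{I}_j)$ for $3\le j\le k$.} Suppose that $X$ is essential and that $w_k-s_k$ is nef.

If $X$ is not a prolongation, then $k=2$ and $-w_2$ is nef. Then
$$-q_1=-w_2-2s_2=2(w_2-s_2)+3(-w_2)$$
is nef, contrary to (D).

So $X$ is a prolongation $p:\PP(D_Y)\to Y$, with $Y$ essential. Put $c=c_1(D_Y)$ and $\delta=c^2-4c_2(D_Y)$. By (1), the nef class $\zeta=2(w_k-s_k)$ equals $3w_k-p^*c$. Since $w_k^2=p^*\delta$ and $p_*w_k=2$, we have
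$$p_*(\zeta^2)=-12c,\qquad p_*(\zeta^3)=18(3\delta+c^2).$$
Consequently $-c$ is nef, and $3\delta+c^2$ has nonnegative intersection with every product of nef classes of complementary degree. By the induction hypothesis there are three possibilities for $Y$.

\medskip\noindent
\textit{Case 1: $Y$ is a contact threefold.} Then $c=q_1$, which contradicts (D).

\medskip\noindent
\textit{Case 2: $Y$ is itself a prolongation.} On a fibre of this prolongation, $D_Y$ is an extension of $\OO(-1)$ by $\OO(2)$. So $c$ has degree 1 there, and $-c$ is not nef.

\medskip\noindent
\textit{Case 3: $Y$ is an Engel fourfold and not a prolongation.} We use the notation of Lemma 2 on $Y$. The class $\kappa$ is nef by Lemma 1, and $\kappa-L=-2c$ is nef too. Moreover $\delta=(s_2-w_2)^2=(3\kappa+L)^2/4$, so
$$3\delta+c^2=7\kappa^2+4\kappa L+L^2.$$
The following four numbers are therefore nonnegative:
$$\kappa^3(\kappa-L)=a,\qquad (3\delta+c^2)\kappa^2=-4a,$$
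$$\kappa(\kappa-L)^3=3a+b,\qquad (3\delta+c^2)(\kappa-L)^2=10a-2b.$$
Hence $a=b=0$, although $Y$ is essential. This completes the induction.\qed

\medskip\noindent
\textit{End of the proof of the theorem}.$-$Let $X$ be rationally connected. Then $\chi(\OO_X)=1$, so some Chern number of $X$ is nonzero. Every manifold dominated by $X$ is also rationally connected. Theorem 1 and Proposition 1 thus show that $X$ is obtained by finitely many prolongations from a rationally connected contact threefold. By (G), this threefold is $\PP^3$ or the prolongation of a surface. In the second case the surface is rationally connected, hence rational.\qed

\stmt{Corollary}{The Fano manifolds which carry a Goursat structure are $\PP^3$ and the complete flag varieties of $SL_3$ and $Sp_4$. In dimension at least 5, a projective manifold with nef and big canonical bundle carries no Goursat structure.}

\pf Let $Y$ be a prolongation and $f$ one of its fibres. The inclusion $T_f\subset D_Y|_f$ lifts $f$ to a curve in $\PP(D_Y)$ on which the relative tangent bundle has degree $-3$. This curve has anticanonical degree $2-3=-1$, so a second prolongation is never Fano. The prolongation of $\PP^3$ is the flag variety of $Sp_4$. The prolongation of a surface is Fano exactly when the tangent bundle of the surface is ample, that is, for $\PP^2$. Since Fano manifolds are rationally connected, the first assertion follows from the theorem. The second follows from Theorem 1, because $K_X^{\dim X}>0$ and a prolongation is uniruled.\qed

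\medskip\noindent
\textbf{Example}.$-$Let $k\ge2$ and $H=H^0(\PP^1,\OO(k))$. For $t\in\PP^1$, let $H_j(t)\subset H$ be the space of sections vanishing to order at least $j$ at $t$. The spaces $H_j(t)\oplus T_t\PP^1$ form the flag $(D_j)$ of a Goursat structure on $H\times\PP^1$, the usual one on the space of $k$-jets of sections of $\OO(k)$. It is invariant under the translations of $H$. It therefore descends to $T\times\PP^1$ for every abelian variety $T=H/\Lambda$. Its characteristic foliation is the pull-back of $\OO_{\PP^1}(-k)$, so it is not a Cartan prolongation. All the Chern numbers of $T\times\PP^1$ vanish.

\vspace{1cm}
\centerline{\textbf{References}}
\medskip
\begin{enumerate}
\item[{[1]}] P.~Baum, R.~Bott, \emph{Singularities of holomorphic foliations}, J. Differential Geom. 7, 279-342, 1972.
\item[{[2]}] F.~Bogomolov, M.~McQuillan, \emph{Rational curves on foliated varieties}, in Foliation Theory in Algebraic Geometry, Springer, 21-51, 2016.
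\item[{[3]}] J.~Buczy\'nski, G.~Kapustka, M.~Kapustka, \emph{Special lines on contact manifolds}, Ann. Inst. Fourier 72, 1859-1909, 2022.
\item[{[4]}] J-P.~Demailly, \emph{On the Frobenius integrability of certain holomorphic $p$-forms}, in Complex Geometry (G\"ottingen, 2000), Springer, 93-98, 2002.
\item[{[5]}] S.~Druel, \emph{Structures de contact sur les vari\'et\'es alg\'ebriques de dimension 5}, C. R. Acad. Sci. Paris S\'er. I Math. 327, 365-368, 1998.
\item[{[6]}] S.~Druel, \emph{Regular foliations on weak Fano manifolds}, Ann. Fac. Sci. Toulouse Math. 26, 207-217, 2017.
\item[{[7]}] A.~H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. 256, 465-479, 2007.
\item[{[8]}] S.~Kebekus, T.~Peternell, A.~Sommese, J.~Wi\'sniewski, \emph{Projective contact manifolds}, Invent. Math. 142, 1-15, 2000.
\item[{[9]}] J.~Koll\'ar, S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.
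\item[{[10]}] R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
\item[{[11]}] R.~Montgomery, M.~Zhitomirskii, \emph{Geometric approach to Goursat flags}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18, 459-493, 2001.
\item[{[12]}] F.~Presas, L.E.~Sol\'a Conde, \emph{Holomorphic Engel structures}, Rev. Mat. Complut. 27, 327-344, 2014.
\item[{[13]}] J.G.~Semple, \emph{Some investigations in the geometry of curve and surface elements}, Proc. London Math. Soc. 4, 24-49, 1954.
\item[{[14]}] J.~Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. reine angew. Math. 417, 141-157, 1991.
\item[{[15]}] Y-G.~Ye, \emph{A note on complex projective threefolds admitting holomorphic contact structures}, Invent. Math. 115, 311-314, 1994.
\end{enumerate}

\end{document}
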